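\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ga}{\mathbb{G}_\mathrm{a}}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\newcommand{\et}{\quad\mbox{and}\quad}

\begin{document}

\title[Small values beyond the dimension bound]
{A small value estimate for $\Ga\times\Gm$\\ beyond the dimension bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J85; Secondary 11J81}

\begin{abstract}
We consider polynomials of $\bZ[X_1,X_2]$ that are small, with or without derivatives, at many points of a finitely generated subgroup of $\bC\times\bC^*$, the number of conditions being larger than the number of coefficients. Under a Diophantine hypothesis on the subgroup, we determine the critical exponent for their existence. Such polynomials exist only when the points lie on few cosets of a one-parameter subgroup, and Dirichlet's box principle along these cosets is then optimal. Together with the recently announced proof of Schanuel's conjecture, this gives lower bounds for transcendence degrees far below the range of Philippon's criterion, even when no derivative is involved. The main tools are a metric zero estimate whose loss is polynomial in the degree, and a lower bound for integer polynomials along exponential curves.
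\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\cG=\bC\times\bC^*$, with its group law written additively, and let
\[
 \cD=\frac{\partial}{\partial X_1}+X_2\frac{\partial}{\partial X_2}.
\]
Fix points $\gamma_j=(\xi_j,\eta_j)$ of $\cG$ for $j=1,\dots,s$, and real parameters $\beta,\sigma,\tau,\nu$. We say that a positive integer $D$ is \emph{admissible} if there is a non-zero $P\in\bZ[X_1,X_2]$ of degree $\le D$, with coefficients of absolute value $\le\exp(D^\beta)$, such that
\begin{equation}
\label{eq:small}
 |\cD^tP(m_1\gamma_1+\cdots+m_s\gamma_s)|\le\exp(-D^\nu)
 \qquad(0\le t<D^\tau,\ 0\le m_j\le D^\sigma).
\end{equation}
For $\tau=0$, no derivative occurs. The problem of small value estimates, put forward by Roy, is to find what such inequalities imply about $\gamma_1,\dots,\gamma_s$.

Roy treats a single point with $\tau\ge1$ in \cite{R2013}, and Nguyen and Roy treat its translates by the multiples of a rational point in \cite{NR}. Both works assume that there are fewer conditions than coefficients. For \eqref{eq:small} this means $\tau+s\sigma<2$, and the introduction of \cite{R2013} singles out this constraint as the main limitation of the method. On the other side of that bound lies the criterion of \cite{R2001}, which makes a conjectural small value estimate equivalent to Schanuel's conjecture. It uses unequal partial degrees and more derivatives than either degree, and the multiples of each single $\gamma_j$ must already give more conditions than there are coefficients.

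Here we deal with the range $\tau+s\sigma>2$, for any $s$ and any $\tau\ge0$. Put $u_0=(0,2\pi i)$ and $u_j=(\xi_j,\log\eta_j)$ for $j=1,\dots,s$. Let $\Lambda(S)$ be the set of sums $\sum_{j=0}^sm_ju_j$ with integers $|m_j|\le S$. We say that $(\gamma_1,\dots,\gamma_s)$ is \emph{Diophantine} if
\begin{itemize}
\item $\xi_1,\dots,\xi_s$ are linearly independent over $\bQ$, and $\eta_1,\dots,\eta_s$ are multiplicatively independent;
\item for each $\epsilon>0$ and each sufficiently large $S$, every non-zero determinant $\det(u,u')$ with $u\in\Lambda(S)$ and $u'\in\Lambda(S)\cup\{(1,0),(0,1),(1,1)\}$ has absolute value at least $\exp(-S^\epsilon)$.
\end{itemize}
This is a form of the usual technical hypothesis of algebraic independence. It does not depend on the choice of the logarithms, and almost all tuples satisfy it.

For $\theta\in\bC^*$, let $r(\theta)$ be the rank of the multiplicative group generated by the numbers $\eta_je^{-\theta\xi_j}$. The points in \eqref{eq:small} lie on about $D^{\sigma r(\theta)}$ cosets of the subgroup $\{(z,e^{\theta z})\,;\,z\in\bC\}$, to which $\cD$ is tangent only if $\theta=1$. Accordingly, we put $\tau(1)=0$ and $\tau(\theta)=\tau$ for $\theta\neq1$, and we define
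\[
 \omega=\min_{\theta\in\bC^*}\big(\sigma r(\theta)+\tau(\theta)\big)
 \et
 \nu^*=\max\{\nu,\,2\nu-\beta\}.
\]

\begin{theorem}
\label{thm:main}
Suppose that $(\gamma_1,\dots,\gamma_s)$ is Diophantine and that
\begin{equation}
\label{eq:param}
 \beta\ge1,\quad \sigma>0,\quad \tau\ge0,\quad \tau+s\sigma>2,\quad
 \nu>\max\{\tau,1+\sigma\}.
\end{equation}
\begin{enumerate}
\item[(i)] If $\nu^*+\omega>2$, only finitely many integers $D$ are admissible.
\item[(ii)] If $\nu^*+\omega<2$, each sufficiently large integer $D$ is admissible.
\end{enumerate}
\end{theorem}

The last condition in \eqref{eq:param} only asks that the precision exceed the size of the monomials and of their derivatives at the given points. Part (ii) is a variant of Waldschmidt's construction \cite{Wa} and holds for any tuple. The new statement is (i). It shows that, as far as exponents are concerned, this construction accounts for all auxiliary polynomials in the range \eqref{eq:param}.

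Schanuel's conjecture asserts that $\bQ(z_1,\dots,z_n,e^{z_1},\dots,e^{z_n})$ has transcendence degree at least $n$ whenever $z_1,\dots,z_n\in\bC$ are linearly independent over $\bQ$. A proof has just been announced by OpenAI \cite[Theorem 1.1]{OAI}. It comes with a formal verification but has not yet been refereed. We use it for the next statement and nowhere else.

\begin{corollary}
\label{cor:trdeg}
Under the hypotheses of Theorem \ref{thm:main}, suppose that infinitely many $D$ are admissible. Then, by \cite{OAI}, the transcendence degree $d$ of $\bQ(\xi_1,\eta_1,\dots,\xi_s,\eta_s)$ satisfies
\[
 d\ \ge\ s-\max\Big\{\frac{2-\nu^*}{\sigma},\ 1+\frac{2-\nu^*-\tau}{\sigma}\Big\}.
\]
If $\nu^*>2-\sigma$, then $d\ge s-1$. If moreover $\nu^*>2-\tau$, then $d\ge s$.
\end{corollary}

For example, take $\beta=1$, $\sigma=1/3$ and $\nu>4/3$. We get $d\ge s$ for $\tau=1/3$ and $s\ge6$, and $d\ge s-1$ for $\tau=0$ and $s\ge7$. By comparison, a direct use of Philippon's criterion \cite{Ph} needs $\nu>2(1+\sigma)$ merely to reach $d\ge2$.

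The last two bounds of the corollary are attained. Let $\eta_j$ be the $j$-th prime. For $\xi_j=\log\eta_j$ we have $d\le s$ and $\omega=0$, so that all large $D$ are admissible when $\nu^*<2$. For $\xi_j=\log\eta_j/\log2$ we have $d\le s-1$ and $\omega\le\tau$, so that the same holds when $\nu^*<2-\tau$. Both tuples are Diophantine by Baker's lower bound for linear forms in logarithms \cite[Theorem 3.1]{Ba}.

The quantitative part of the Diophantine hypothesis cannot be omitted. Suppose that $\nu^*<2$, and take $\eta_j=\exp(\xi_j+2\pi i\alpha_j)$ with $(\xi,\alpha)\in\bC^s\times\bR^s$. If $\alpha\in\bQ^s$, then $\omega=0$, and the proof of (ii) gives \eqref{eq:small} with strict inequalities for all large $D$. So, on a residual set of pairs $(\xi,\alpha)$, infinitely many $D$ are admissible. However, when the $\xi_j$ and $\alpha_j$ are algebraically independent, we have $r(1)=s$ and $r(\theta)\ge s-1$ for each $\theta$, whence $\nu+\omega>\tau+s\sigma>2$.

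Our method also gives the following estimate, where $\|P\|$ is the maximum of the absolute values of the coefficients of $P$.

\begin{theorem}
\label{thm:curve}
There is an absolute constant $c>0$ such that each non-zero $P\in\bZ[X_1,X_2]$ of degree $\le D$, with $D\ge2$, satisfies
\[
 \max_{|z|\le1}|P(z,e^z)|\ge\exp\big(-cD\sqrt{Y}\log D\big)
 \quad\text{where}\quad Y=\log\|P\|+D\log D.
\]
\end{theorem}

For $\log\|P\|\le D$, the bound is $\exp(-D^{3/2+o(1)})$, and the box principle shows that the exponent $3/2$ is optimal. Mahler-type interpolation \cite[Prop.~3.3]{R2013} gives the exponent $2$, as does the general lower bound of Binyamini and Salant recalled in \cite[\S1]{BHKS}.

The proof of Theorem \ref{thm:main} (i) runs as follows. In Section \ref{sec:zero}, we show that a polynomial satisfying too many conditions is small on the translates of a line segment. The scheme is that of the zero estimates of Masser \cite{Ma} and Philippon \cite{Ph2}, with Rouch\'e's theorem supplying the zeros to be counted. In place of an algebraic subgroup we obtain a path, and a bounded number of copies of a path add up to a set containing a segment. No resultant is estimated, which is why we can work with $\nu<2$. In Section \ref{sec:proof}, we extend the segment to a large piece of a complex line. As in \cite{R2001}, we then exploit the period $u_0$. It produces many small values on each line $X_2=y$, and this gives $\nu+\omega\le2$. The other inequality, $2\nu-\beta+\omega\le2$, comes from Section \ref{sec:integer}. There we use the fact that non-zero coefficients have absolute value at least $1$, in the spirit of the one-variable results of Borwein, Erd\'elyi and K\'os \cite{BEK}.

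We do not obtain a new proof of Schanuel's conjecture. We also leave aside the case $\nu^*+\omega=2$, separate bounds on the partial degrees, and the elliptic problem of \cite{R2002}.

\section{Preliminaries}
\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm on $\bC^n$, and $\cL(P)$ for the sum of the absolute values of the coefficients of a polynomial $P$. A subset of $\bC$ is \emph{$\delta$-separated} if its points have mutual distances at least $\delta$. The first two lemmas are classical.

\begin{lemma}
\label{lem:hermite}
Let $0<\delta\le1\le R$, and let $x_1,\dots,x_K$ be $\delta$-separated points of absolute value $\le R$. Let $T,E$ be positive integers with $E\le KT$. Any $q\in\bC[X]$ of degree $<E$ satisfies
\[
 \|q\|\le(12R/\delta)^{2E}\mu
 \quad\text{where}\quad
 \mu=\max_{k\le K,\ t<T}|q^{(t)}(x_k)|/t!\,.
\]
\end{lemma}

\begin{proof}
By decreasing $T$ and $K$, we may assume that $E\le KT\le2E$. Put $W(X)=\prod_k(X-x_k)^T$, and let $q_k$ be the Taylor polynomial of $q$ at $x_k$ of degree $<T$. Since $q/W$ is the sum of its principal parts, we have, for $|z|=R+1$,
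\[
 \frac{q(z)}{W(z)}=\sum_{k=1}^K\frac1{2\pi i}\int_{|\zeta-x_k|=\delta/2}
 \frac{q_k(\zeta)\,d\zeta}{W(\zeta)(z-\zeta)}.
\]
Here $|q_k(\zeta)|\le2\mu$, $|W(\zeta)|\ge(\delta/2)^{KT}$, $|z-\zeta|\ge1/2$ and $|W(z)|\le(3R)^{KT}$. Thus $|q(z)|\le2K(6R/\delta)^{KT}\mu$, and we conclude by Cauchy's inequalities.
\end{proof}

\begin{lemma}
\label{lem:extrap}
Let $r\ge1$ and $U,V\ge0$. If an entire function $g$ satisfies $|g|\le e^{-U}$ on $[0,1]$ and $|g(z)|\le e^V$ for $|z|\le5r$, then
\[
 \log|g(z)|\le V-\frac{\log2}{\log(14r)}\,U\qquad(|z|\le r).
\]
\end{lemma}

\begin{proof}
The map $\zeta\mapsto(2+\zeta+\zeta^{-1})/4$ sends the circle $|\zeta|=1$ onto $[0,1]$ and the circle $|\zeta|=14r$ into the disk $|z|\le5r$. The image of the annulus $1\le|\zeta|\le7r$ contains the disk $|z|\le r$. Apply Hadamard's three circles theorem.
\end{proof}

The next lemma is related to the theorem of Banakh, Jab{\l}o\'nska and Jab{\l}o\'nski \cite{BJJ} that sums of non-flat continua have interior points.

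\begin{lemma}
\label{lem:sum}
Let $Z$ be the image of a path from $0$ to a point $v$ in the ball $|z|\le\delta$ of $\bC^2$. There exists $w\in\bC^2$ with $|w|\le20\delta$ such that each point of $w+[0,1]v$ is a sum of $44$ elements of $Z$.
\end{lemma}

\begin{proof}
Let $n\le4$ be the dimension of the real span of $Z$. Choose a basis $v_1,\dots,v_n\in Z$ of this space whose determinant has maximal absolute value, and use it to identify the space with $\bR^n$. By Cramer's rule, $Z\subseteq[-1,1]^n$. Choose paths $p_j\colon[0,1]\to Z$ from $0$ to $v_j$. The map $(t_1,\dots,t_n)\mapsto\sum p_j(t_j)$ induces a continuous map from $\bR^n/\bZ^n$ to itself which is homotopic to the identity, hence surjective. So each $x\in\bR^n$ can be written as $\sum p_j(t_j)+k$ with $k\in\bZ^n$ and $|k_j-x_j|\le n$ for all $j$.

Put $w=(n+1)(v_1+\cdots+v_n)$. For $x\in w+[0,1]v$, we get $0\le k_j\le2n+2$. Thus $x$ is a sum of at most $n+n(2n+2)\le44$ elements of $Z$, and $0\in Z$.
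\end{proof}

\section{A metric zero estimate}
\label{sec:zero}

Let $\cP_D$ be the space of functions $f(x,y)=P(x,e^y)$ on $\bC^2$, where $P\in\bC[X_1,X_2]$ has degree $\le D$. It has dimension $\le(D+1)^2$. It is stable under translations and under the operator $\partial=\partial_x+\partial_y$, which corresponds to $\cD$.

In this section, we fix positive integers $D$ and $T$, a number $\delta$ with $0<\delta\le1/2$, and a finite set $\Sigma\subset\bC^2$. We assume that $T\,|\Sigma|>D^2$ and that the first coordinates of any two distinct points of $\Sigma$ differ by at least $2\delta$. We denote by $\Sigma_k$ the sum of $\Sigma$ and of $k$ copies of $\Sigma-\Sigma$, and we put $B=(4D)^{15}$.

\begin{lemma}
\label{lem:pair}
Let $F=(F_1,\dots,F_N)$ consist of $N\le(D+1)^2$ polynomials of $\bC[X_1,X_2]$ of degree $\le D$. Let $\lambda>0$, and suppose that $|F|$ is not identically equal to $\lambda$. There exist linear combinations $Q_1,Q_2$ of $F_1,\dots,F_N$, with coefficients of absolute value $\le\sqrt2$, such that
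\[
 \max\{|Q_1(p)|,|Q_2(p)|\}\ge\frac{\lambda}{48(D+1)^{12}}
 \quad\text{whenever}\quad |F(p)|=\lambda.
\]
\end{lemma}

\begin{proof}
We may assume that $\lambda=1$. Let $\bar F$ be obtained by conjugating the coefficients of $F$, and let a dot denote the standard bilinear form on $\bC^N$. Consider the algebraic set of points $(a_1,a_2,a_1',a_2',p,p')\in(\bC^N)^4\times(\bC^2)^2$ with
\[
 F(p)\cdot\bar F(p')=1,\qquad a_k\cdot F(p)=a_k'\cdot\bar F(p')=0\quad(k=1,2).
\]
The first equation is non-trivial and forces $F(p)$ and $\bar F(p')$ to be non-zero. So this set has dimension at most $3+(4N-4)<4N$. By B\'ezout's inequality, the degrees of its components add up to at most $n=2(D+1)^5$. Its projection to $(\bC^N)^4$ therefore lies in a hypersurface of degree $\le n$ (see \cite{He}). Setting $a_k'=\bar a_k$ in the equation of this hypersurface, we get a non-zero polynomial $H$ of degree $\le n$ on $(\bC^N)^2=\bR^{4N}$. It vanishes at $(a_1,a_2)$ whenever $a_1\cdot F$ and $a_2\cdot F$ have a common zero $p$ with $|F(p)|=1$.

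Let $M(t)$ be the maximum of $|H|$ on $[-t,t]^{4N}$, let $a=(a_1,a_2)$ be a point where $M(1)$ is attained, and put $h=1/(12Nn^2)$. By Markov's inequality, the partial derivatives of $H$ are bounded by $n^2M(1+h)$ on $[-1-h,1+h]^{4N}$. So $H$ varies by at most $M(1+h)/3$ between points of that cube whose coordinates differ by at most $h$. This gives first $M(1+h)\le3M(1)/2$, and then $|H|\ge M(1)/2>0$ on $a+[-h,h]^{4N}$.

Put $Q_k=a_k\cdot F$. Suppose that $|F(p)|=1$ and $|Q_k(p)|<h$ for $k=1,2$. The vectors $b_k=a_k-Q_k(p)\overline{F(p)}$ satisfy $b_k\cdot F(p)=0$. So $(b_1,b_2)$ is a zero of $H$ in $a+[-h,h]^{4N}$, which is impossible. As $h^{-1}\le48(D+1)^{12}$, the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:path}
Let $\cF$ be a bounded subset of $\cP_D$ such that $|\partial^tf(u)|\le1$ for all $f\in\cF$, $u\in\Sigma-\Sigma$ and $t<T$. There is a path in the ball $|z|\le\delta$, from $0$ to its boundary, on which $|f|\le B$ for each $f\in\cF$.
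\end{lemma}

\begin{proof}
We may assume that $\cF$ contains a non-zero function. Among the translates $f(\,\cdot-u)$ with $f\in\cF$ and $u\in\Sigma$, choose a basis $F=(f_1,\dots,f_N)$ of their span whose determinant is, in absolute value, at least half the supremum over all such choices. Each translate then has coordinates of absolute value $\le2$ in this basis. Moreover $|\partial^tf_j(u)|\le1$ for $u\in\Sigma$ and $t<T$.

Put $\lambda=192N(D+1)^{12}$. For $u\in\Sigma$, let $\Omega_u$ be the connected component of $u$ in the open set $\{|F|<\lambda\}$. Lemma \ref{lem:pair} provides combinations $g_1,g_2$ of $f_1,\dots,f_N$ with $\max\{|g_1|,|g_2|\}\ge4N$ on the boundary of each $\Omega_u$.

Suppose that each $\Omega_u$ lies in the open ball of radius $\delta$ about $u$. Fix $u=(x_0,y_0)\in\Sigma$ and put
\[
 \tilde g_k(x,y)=g_k(x,y)-\sum_{t<T}\partial^tg_k(u)\frac{(x-x_0)^t}{t!}
 \qquad(k=1,2).
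\]
On the closure of $\Omega_u$, we have $|\tilde g_k-g_k|\le\sqrt2Ne^{1/2}<4N$. So neither $(g_1,g_2)$ nor $(\tilde g_1,\tilde g_2)$ vanishes on the boundary. Their zero sets in $\Omega_u$ are compact and analytic, hence finite. By Rouch\'e's theorem for holomorphic maps, they have the same number of points, counted with multiplicity. Since $\tilde g_k(x_0+z,y_0+z)$ is divisible by $z^T$, the local algebra of $(\tilde g_1,\tilde g_2)$ at $u$ maps onto $\bC[z]/(z^T)$. This number is therefore at least $T$.

The balls are disjoint, and $(x,y)\mapsto(x,e^y)$ is injective on their union. Thus two polynomials of degree $\le D$ have at least $T\,|\Sigma|>D^2$ isolated common zeros, counted with multiplicity. This contradicts B\'ezout's theorem.

So some $\Omega_u$ contains a path from $u$ to the sphere of radius $\delta$ about $u$. We stop it when it first meets the sphere, and translate it by $-u$. On the resulting path, each $f\in\cF$ satisfies $|f|\le2\sqrt N\lambda\le384(D+1)^{15}\le B$.
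\end{proof}

\begin{theorem}
\label{thm:zero}
Let $f\in\cP_D$ and $\mu>0$. Suppose that $|\partial^tf|\le\mu$ on $\Sigma_{44}$ for $0\le t\le45(T-1)$. Then there exist $v,w\in\bC^2$ with $|v|=\delta$ and $|w|\le20\delta$ such that
\[
 |\partial^tf(u+w+\zeta v)|\le(4D)^{660}\mu
 \qquad(u\in\Sigma,\ 0\le\zeta\le1,\ 0\le t<T).
\]
\end{theorem}

\begin{proof}
We may assume that $\mu=1$. For $k=1,\dots,44$, we define recursively a bounded set $\cF_k\subset\cP_D$ and a set $Z_k\subset\bC^2$. The set $\cF_k$ consists of the functions
\[
 z\longmapsto B^{1-k}\,\partial^tf(u+z_1+\cdots+z_{k-1}+z)
\]
with $t\le(45-k)(T-1)$, $u\in\Sigma_{44-k}$ and $z_j\in Z_j$ for $j<k$. The set $Z_k$ consists of the points $z$ with $|z|\le\delta$ at which all elements of $\cF_1\cup\cdots\cup\cF_k$ have absolute value $\le B$. Thus $Z_1\supseteq\cdots\supseteq Z_{44}$.

Let $g\in\cF_k$, $u'\in\Sigma-\Sigma$ and $t'<T$. We claim that $|\partial^{t'}g(u')|\le1$. For $k=1$, this is the hypothesis. For $k>1$, it holds because $B\,\partial^{t'}g(u')$ is the value of an element of $\cF_{k-1}$ at the point $z_{k-1}\in Z_{k-1}$.

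Lemma \ref{lem:path} therefore applies to $\cF_1\cup\cdots\cup\cF_{44}$. It gives a path from $0$ to a point $v$ with $|v|=\delta$, whose image $Z$ lies in each $Z_k$. By the definition of $\cF_{44}$ and $Z_{44}$, we get $|\partial^tf(u+z_1+\cdots+z_{44})|\le B^{44}$ for $t<T$, $u\in\Sigma$ and $z_1,\dots,z_{44}\in Z$. We conclude by Lemma \ref{lem:sum}.
\end{proof}

\section{An estimate for integer polynomials}
\label{sec:integer}

Write $\partial_1=\partial/\partial X_1$ and $\cD_\kappa=\kappa\partial_1+X_2\,\partial/\partial X_2$. Interpolation shows that a polynomial of degree $D$ cannot have more than $D$ very small values on every line $X_2=y$. For integer polynomials of moderate norm, the bound is much better.

\begin{proposition}
\label{prop:integer}
Let $D,K,T$ be positive integers with $KT\le D$. Let $\rho,R\ge1$, $0<\delta\le1$, and $\kappa\in\bC$ with $\delta\le|\kappa|\le R$. Let $P\in\bZ[X_1,X_2]$ be non-zero of degree $\le D$, and suppose that
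\[
 Y:=\log\|P\|+8D\log(12DR/\delta)\le D\rho.
\]
Suppose also that, for each $y\in\bC$ with $|y|=e^\rho$, there is a $\delta$-separated set $E_y$ of $K$ points of absolute value $\le R$ such that
\[
 |\partial_1^t\cD_\kappa^kP(x,y)|\le e^{-7D\rho}
 \qquad(x\in E_y,\ 0\le t<T,\ 0\le k\le D).
\]
Then $KT\rho\le36Y$.
\end{proposition}

\begin{proof}
We form a triangular matrix out of multiples of derivatives of $P$, and show that it has many small singular values. The choice of the multiples is reminiscent of the construction of Canny and Emiris \cite{CE}.

Write $P=\sum_{j\in J}A_j(X_1)X_2^j$ with each $A_j$ non-zero, of degree $d_j$. Put $j_0=\min J$ and $j_1=\max J$, and define
\[
 P_j=\prod_{j'\in J\setminus\{j\}}(\cD_\kappa-j')\,P\quad(j\in J)
 \et
 P_\infty=(\cD_\kappa-j_1)^{d_{j_1}}P.
\]
The operator $\cD_\kappa$ acts on the coefficient of $X_2^j$ as $\kappa\partial_1+j$. So the monomial $X_1^{d_j}X_2^j$ occurs in $P_j$ with a non-zero integer coefficient, and every other monomial $X_1^aX_2^{j'}$ of $P_j$ has $j'\in J$ and $a<d_{j'}$. Similarly, $X_2^{j_1}$ occurs in $P_\infty$ with a coefficient of absolute value $\ge\delta^D$, and the other monomials of $P_\infty$ have smaller degree in $X_2$.

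We identify $X_1^aX_2^b$ with the point $(a,b)$ of $\bZ^2$. For $n\ge D$, put
\[
 \Omega_n=\bZ^2\cap\bigcup_{j\in J}\,[0,2D+d_j]\times[j,j+n].
\]
This set contains the integer points of $[0,2D]\times[j_0,j_1+n]$ and lies in $[0,3D]\times[0,D+n]$. For $j_0\le b\le j_1+n$, let $\phi_n(b)$ be the largest $d_j$ with $j\in J$ and $0\le b-j\le n$. To each $(a,b)\in\Omega_n\setminus\Omega_{n-1}$ with $D<n\le7D$, we attach a polynomial $G_{a,b}$ supported in $\Omega_n$, as follows.
\begin{itemize}
\item If $a\le D$, then necessarily $b=j_1+n$, and we put $G_{a,b}=X_1^aX_2^nP_\infty$. Its monomials other than $(a,b)$ lie in $\Omega_{n-1}$.
\item If $a>D$, we choose $j$ realizing $\phi_n(b)$, and we put $G_{a,b}=X_1^{a-d_j}X_2^{b-j}P_j$. Its monomials $(a',b')$ other than $(a,b)$ satisfy $a'-\phi_n(b')<a-\phi_n(b)$. Indeed, $b'=b-j+j'$ and $a'<a-d_j+d_{j'}$ for some $j'\in J$, and then $d_{j'}\le\phi_n(b')$.
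\end{itemize}

Let $\Omega=\Omega_{7D}\setminus\Omega_D$, a set of at most $36D^2$ points. We view $\bC^\Omega$ as the space of polynomials supported in $\Omega$. For $p\in\bC^\Omega$, put $G(p)=\sum p_{a,b}G_{a,b}$, and let $\psi(p)\in\bC^\Omega$ be obtained from $G(p)$ by deleting the monomials of $\Omega_D$. Order $\Omega$ by increasing $n$. For a given $n$, list first the points with $a\le D$, and then the others by increasing $a-\phi_n(b)$. In this order the matrix of $\psi$ is triangular, with diagonal entries of absolute value $\ge\delta^D\ge e^{-Y}$. Therefore
\begin{equation}
\label{eq:det}
 |\det\psi|\ge\exp(-36D^2Y).
\end{equation}
Put $\Theta=12DR/\delta$. Since $\cL(G_{a,b})\le(2DR)^D\cL(P)$, we also have
\begin{equation}
\label{eq:norm}
 |\psi(p)|\le\cL(G(p))\le\Theta^{4D}\|P\|\,|p|\le e^Y|p|.
\end{equation}

For a polynomial $F$, let $\langle F\rangle$ be the supremum of $|\partial_1^tF(x,y)|/t!$ over $|y|=e^\rho$, $x\in E_y$ and $t<T$. By Leibniz' rule,
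\[
 \langle X_1^aX_2^bF\rangle\le(1+R)^ae^{b\rho}\langle F\rangle.
\]
By hypothesis, $\langle P_j\rangle$ and $\langle P_\infty\rangle$ are at most $(D+1)^De^{-7D\rho}$. Hence $\langle G_{a,b}\rangle\le\Theta^{3D}$ and $\langle G(p)\rangle\le\Theta^{4D}|p|$. The difference $G(p)-\psi(p)$ is supported in $[0,3D]\times[0,2D]$. Using \eqref{eq:norm}, we deduce that
\begin{equation}
\label{eq:semi}
 \langle\psi(p)\rangle\le\big(\Theta^{4D}+\Theta^{7D}\|P\|e^{2D\rho}\big)|p|
 \le e^{3D\rho}|p|.
\end{equation}

Now let $V$ be the span of the monomials $(a,b)$ with $0\le a<KT$ and $6D<b\le7D$. This is a subspace of $\bC^\Omega$ of dimension $KTD$. For $F\in V$, Lemma \ref{lem:hermite} gives $\|F(X_1,y)\|\le\Theta^{2D}\langle F\rangle$ whenever $|y|=e^\rho$. Cauchy's inequalities in $y$ then yield
\[
 |F|\le D\,\Theta^{2D}e^{-6D\rho}\langle F\rangle\le e^{-5D\rho}\langle F\rangle.
\]
With \eqref{eq:semi}, this shows that $|\psi(p)|\le e^{-2D\rho}|p|$ for all $p\in\psi^{-1}(V)$. So at least $KTD$ singular values of $\psi$ are $\le e^{-2D\rho}$. By \eqref{eq:norm}, the others are $\le e^Y$. Thus
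\[
 |\det\psi|\le\exp(36D^2Y-2KTD^2\rho),
\]
and the conclusion follows from \eqref{eq:det}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Let $Y$ be as in the theorem, and put $\rho=60\sqrt Y$ and $g(z)=P(z,e^z)$. Suppose that $|g|\le\exp(-CD\rho\log D)$ on the unit disk. We derive a contradiction when $C$ is a large enough absolute constant.

By \cite[Prop.~3.3]{R2013}, we have $1\le\|P\|\le3^D8^M\max_{t<M}|g^{(t)}(0)|$ with $M=\binom{D+2}{2}$. Together with Cauchy's inequalities, this settles the case $\rho>D$.

If $\rho\le D$, then $3600Y\le D\rho$, and so $\log|g(z)|\le O(D\rho)$ for $|z|\le55\rho$. Lemma \ref{lem:extrap} and Cauchy's inequalities give $|g^{(k)}(z)|\le e^{-7D\rho}$ for $|z|\le10\rho$ and $k\le D$. We apply Proposition \ref{prop:integer} with $\kappa=\delta=T=1$, $R=10\rho$ and $K=\lfloor\rho\rfloor$, taking for $E_y$ a set of $K$ logarithms of $y$. As
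\[
 \log\|P\|+8D\log(120D\rho)\le80Y\le D\rho,
\]
it gives $\lfloor\rho\rfloor\rho\le2880Y=4\rho^2/5$. This is impossible since $\rho\ge60$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Steps 1 to 5 prove (i) by contradiction. We assume that $\nu^*+\omega>2$, that $D$ is admissible and as large as needed, and that $P$ is a corresponding polynomial. Step 6 proves (ii). Implied constants do not depend on $D$ or $P$.

\subsection*{Step 1.}
Fix $\epsilon>0$ with
\[
 \nu-5\epsilon>\max\{\tau,1+\sigma\}
 \et
 \nu^*+\omega>2+7\epsilon.
\]
If $\beta<\nu$, we also ask that $\beta<\nu-5\epsilon$. Put
\[
 \delta=\exp(-D^\epsilon),\quad \rho=D^{\nu-1-3\epsilon},\quad
 S=\lfloor D^\sigma/89\rfloor,\quad T=\lceil D^\tau/45\rceil,
\]
so that $S=o(\rho)$ and $(T+D)D^\epsilon=o(D\rho)$. With integers $m_j$ and $k$, define
\[
 \Sigma=\Big\{\sum_{j=1}^sm_ju_j\,;\,44S\le m_j\le45S\Big\},
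 \qquad
 \Sigma^*=\Sigma+\{ku_0\,;\,0\le k\le\rho/10\}.
\]
The points of $\Sigma^*$ and their differences have norm $\le2\rho/3$ and belong to $\Lambda(\rho)$. Since $\rho$ is a power of $D$, the Diophantine hypothesis gives the following property.

\medskip
\noindent$(*)$\quad\emph{For $u=(x,y)$ and $u'$ in $\Lambda(\rho)$, each of the numbers $x$, $y$, $x-y$ and $\det(u,u')$ either vanishes or has absolute value at least $2\delta$.}
\medskip

As the $\xi_j$ are linearly independent, the first coordinates of distinct points of $\Sigma$ differ by at least $2\delta$. Moreover $T\,|\Sigma|\gg D^{\tau+s\sigma}$, so $T\,|\Sigma|>D^2$. The points of $\Sigma_{44}$ have coefficients between $0$ and $89S$, and $45(T-1)<D^\tau$. By \eqref{eq:small}, Theorem \ref{thm:zero} therefore applies to $f(x,y)=P(x,e^y)/\|P\|$ with $\mu=\exp(-D^\nu)$. Since $f$ has period $u_0$, we obtain $v=(a,b)$ and $w$, with $|v|=\delta$ and $|w|\le1$, such that
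\[
 |\partial^tf(u+w+\zeta v)|\le\exp(-D^\nu/2)
 \qquad(u\in\Sigma^*,\ 0\le\zeta\le1,\ t<T).
\]

\subsection*{Step 2.}
The set
\[
 \Delta=\{(x,y)\in\bC v\,;\,|x|\le\delta^{-3},\ |y|\le2\rho\}
\]
has the form $\{\zeta v\,;\,|\zeta|\le r\}$ with $1\le r\le2\delta^{-4}$. For $u\in\Sigma^*$, $t<T$ and $|\zeta|\le10r$, we have
\[
 |\partial^tf(u+w+\zeta v)|\le(D+1)^2D^T(11\delta^{-3})^De^{21D\rho}\le e^{22D\rho}.
\]
Since $\log(28r)\ll D^\epsilon$ and $D\rho=o(D^{\nu-\epsilon})$, Lemma \ref{lem:extrap} improves this bound to $e^{-10D\rho}$ for $|\zeta|\le2r$. Put $\partial_v=a\partial_x+b\partial_y$. By Cauchy's inequalities, we get $|\partial_v^k\partial^tf|\le k!\,e^{-10D\rho}$ on $\Sigma^*+w+\Delta$, for $t<T$ and all $k\ge0$.

Put $T^*=T$ if $|a-b|\ge\delta^3$, and $T^*=1$ otherwise. We have $(a-b)\partial_x=\partial_v-b\partial$ and $(a-b)\partial_y=a\partial-\partial_v$, while $(2\delta^{-3})^T(T+D)!\le e^{D\rho}$. It follows that
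\begin{equation}
\label{eq:lines}
 \max\{|\partial_x^t\partial_v^kf|,\,|\partial_y^tf|\}\le e^{-9D\rho}
 \quad\text{on }\Sigma^*+w+\Delta\qquad(t<T^*,\ k\le D).
\end{equation}

\subsection*{Step 3.}
We claim that $|b|\ge\delta^3$. Otherwise, we have $|a|\ge\delta/2$ and $T^*=T$. Fix $x_0$ with $|x_0|=1$. For each $u\in\Sigma$, the set $u+w+\Delta$ contains a point $(x_0,y_u)$, where $y_u$ differs from the second coordinate of $u+w$ by $O(S\delta^2)$. By $(*)$ and the multiplicative independence of the $\eta_j$, the distance from $y_u-y_{u'}$ to $2\pi i\bZ$ is at least $\delta$ when $u\ne u'$. Since $y_u=O(S)$, the numbers $e^{y_u}$ have absolute value $e^{O(S)}$ and are $\delta e^{-O(S)}$-separated.

Put $q(X)=P(x_0,X)/\|P\|$. We have
\[
 e^{ty}q^{(t)}(e^y)=\partial_y(\partial_y-1)\cdots(\partial_y-t+1)f(x_0,y).
\]
So \eqref{eq:lines} gives $|q^{(t)}(e^{y_u})|/t!\le\exp(O(DS)-9D\rho)$ for $t<\min\{T,D+1\}$. These are more than $D$ conditions, and Lemma \ref{lem:hermite} with $E=D+1$ yields $\|q\|\le e^{-8D\rho}$. As this holds whenever $|x_0|=1$, Cauchy's inequalities give $\|P\|\le e^{-8D\rho}\|P\|$. This contradiction proves the claim.

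\subsection*{Step 4.}
Put $\kappa=a/b$ and $\ell(x,y)=x-\kappa y$, so that $|\kappa|\le\delta^{-2}$. For $u\in\Sigma^*$ and $|y|\le\rho+\pi$, the point
\begin{equation}
\label{eq:points}
 \big(\kappa y+\ell(w)+\ell(u),\ y\big)
\end{equation}
lies in $u+w+\Delta$, and its first coordinate has absolute value at most $R:=2\delta^{-3}$. Let $K$ be the largest cardinality of a $\delta^2$-separated subset of $\ell(\Sigma^*)$. Then
\begin{equation}
\label{eq:upper}
 KT^*\le D.
\end{equation}
Otherwise, \eqref{eq:lines} and Lemma \ref{lem:hermite} would give $\|P(X_1,e^y)\|\le e^{-8D\rho}\|P\|$ for all $y\in i[-\pi,\pi]$, which is impossible as in Step 3.

We now show that
\begin{equation}
\label{eq:lower}
 |\kappa|\ge\delta^2 \et KT^*\gg\rho D^\omega.
\end{equation}
Suppose that $|a|<\delta^3$. Then $|\kappa|\le2\delta^2$ and $T^*=T$. By $(*)$, we get $|\ell(u-u')|\ge\delta$ for distinct $u,u'\in\Sigma$. So $KT^*\ge T\,|\Sigma|>D^2$, against \eqref{eq:upper}. Thus $|a|\ge\delta^3$ and $|\kappa|\ge\delta^2$.

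Next, for any $\theta\in\bC^*$, the set $\Sigma^*$ meets at least $S^{r(\theta)}\rho/10$ cosets of the line $\bC(1,\theta)$. Indeed, the linear form $y-\theta x$ maps $u_0$ to $2\pi i$ and $u_j$ to a logarithm of $\eta_je^{-\theta\xi_j}$. Hence $u_0$ and $r(\theta)$ suitably chosen vectors among $u_1,\dots,u_s$ have images that are linearly independent over $\bQ$. We distinguish two cases.

If $|a-b|<\delta^3$, then $|\kappa-1|\le2\delta^2$. By $(*)$, we have $|\ell(u)|\ge\delta$ for each $u\in\Sigma^*-\Sigma^*$ outside $\bC(1,1)$. So $K\gg\rho D^{\sigma r(1)}\ge\rho D^\omega$.

If $|a-b|\ge\delta^3$, then $T^*=T$. Consider the non-zero points $u=(x,y)$ of $\Sigma^*-\Sigma^*$ with $|\ell(u)|<\delta^2$. Any two of them satisfy
\[
 |\det(u,u')|=|\ell(u)y'-\ell(u')y|\le2\rho\delta^2<2\delta,
\]
so they are proportional by $(*)$. We cannot have $y=0$, since then $|\ell(u)|=|x|\ge2\delta$. We cannot have $x=0$ either, since then $u\in\bZ u_0$ and $|\ell(u)|\ge2\pi|\kappa|>\delta^2$. So these points, if there are any, all lie on one line $\bC(1,\theta)$ with $\theta\in\bC^*$. Therefore $KT^*\gg\rho D^{\sigma r(\theta)+\tau}\ge\rho D^\omega$. This proves \eqref{eq:lower}.

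\subsection*{Step 5.}
Comparing \eqref{eq:upper} and \eqref{eq:lower}, we get $\nu+\omega\le2+3\epsilon$. If $\beta\ge\nu$, then $\nu^*=\nu$ and this contradicts the choice of $\epsilon$.

Suppose that $\beta<\nu$. The operator $\cD_\kappa$ corresponds to $b^{-1}\partial_v$, and $\|P\|\delta^{-3D}\le e^{2D\rho}$. By \eqref{eq:lines}, we thus have $|\partial_1^t\cD_\kappa^kP(x,e^y)|\le e^{-7D\rho}$ at each point $(x,y)$ of the form \eqref{eq:points}, for $t<T^*$ and $k\le D$. We let $y$ run through $\rho+i[-\pi,\pi]$ and apply Proposition \ref{prop:integer}, with $T^*$ and $\delta^2$ in place of $T$ and $\delta$. Since $\beta\ge1$, we have $Y\ll D^{\beta+\epsilon}=o(D\rho)$, so all its hypotheses are met. With \eqref{eq:lower}, it gives
\[
 \rho^2D^\omega\ll KT^*\rho\le36Y\ll D^{\beta+\epsilon}.
\]
Hence $\nu^*+\omega=2\nu-\beta+\omega\le2+7\epsilon$, again a contradiction. This proves (i).

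\subsection*{Step 6.}
Suppose now that $\nu^*+\omega<2$, and choose $\theta$ realizing the minimum $\omega$. Put
\[
 U=D^\nu,\qquad H=\min\{D^\beta,U\},\qquad R=1+D^\sigma\sum_{j=1}^s|\xi_j|.
\]
The points in \eqref{eq:small} have the form $(z,ce^{\theta z})$ with $|z|\le R-1$, where $c$ takes $O(D^{\sigma r(\theta)})$ values, each with $\log|c|=O(D^\sigma)$. To a polynomial $P$ of degree $\le D$ we attach the $O(D^\omega)$ functions
\[
 g(z)=(\cD^tP)(z,ce^{\theta z})=\sum_{k\ge0}g_k\,(z/R)^k
 \qquad(0\le t<D^{\tau(\theta)}).
\]
If $\|P\|\le e^H$ and $D$ is large, then $|g(z)|\le e^{2U}$ for $|z|\le eR$, and so $|g_k|\le e^{2U-k}$.

The coefficients $g_k$ with $k\le5U$ are $O(D^\omega U)$ linear forms in $P$. Their joint range is covered by $\exp(O(D^\omega U^2))$ boxes, in each of which every one of these forms varies by at most $e^{-3U}$. On the other hand, at least $\exp(D^2H/2)$ polynomials of degree $\le D$ have integer coefficients in $[0,e^H]$. The condition $\nu^*+\omega<2$ means that $D^\omega U^2=o(D^2H)$. So two of these polynomials fall in the same box.

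For their difference $P$, each function $g$ satisfies $|g(z)|\le e^{-2U}$ for $|z|\le R$. If $\theta\neq1$, this gives \eqref{eq:small}. If $\theta=1$, then \eqref{eq:small} follows from Cauchy's inequalities, because $(\cD^tP)(z,ce^z)$ is the $t$-th derivative of $P(z,ce^z)$ and $\tau<\nu$. This proves (ii). \qed

\begin{proof}[Proof of Corollary \ref{cor:trdeg}]
By Theorem \ref{thm:main} (i), there exists $\theta\in\bC^*$ with
\[
 \sigma r(\theta)+\tau(\theta)\le2-\nu^*.
\]
The points $m\in\bZ^s$ with $\prod_j\eta_j^{m_j}=\exp(\theta\sum_jm_j\xi_j)$ form a group of rank $s-r(\theta)$. As $m$ runs through a basis of this group, the numbers $\theta\sum_jm_j\xi_j$ are linearly independent over $\bQ$. They and their exponentials belong to $\bQ(\theta,\xi_1,\eta_1,\dots,\xi_s,\eta_s)$. By \cite{OAI}, this field has transcendence degree at least $s-r(\theta)$. Thus $d\ge s-r(1)$ if $\theta=1$, and $d\ge s-r(\theta)-1$ otherwise, which gives the first assertion. Finally, $\nu^*>2-\sigma$ forces $r(\theta)=0$, and $\nu^*>2-\tau$ forces $\theta=1$.
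\end{proof}

\end{document}
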